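\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mp}{\mathcal{M}^+_{\lambda,\Lambda}}
\newcommand{\Mm}{\mathcal{M}^-_{\lambda,\Lambda}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\tN}{\tilde N}
\newcommand{\e}{\varepsilon}
\newcommand{\ps}{p^\star}
\newcommand{\pe}{p_\varepsilon}
\newcommand{\ue}{u_\varepsilon}
\newcommand{\tue}{\tilde u_\varepsilon}
\newcommand{\re}{\rho_\varepsilon}

\title{\textbf{A short proof of concentration for almost critical
equations with Pucci's operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof of the theorem of Birindelli, Galise, Leoni and
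Pacella on the blow-up of positive solutions of Lane--Emden equations for
Pucci's operators in a ball. A sliding argument shows that $-ru'/u$ is
increasing. The convergence to the Green function, and that of the weighted
energy, then follow by dominated convergence.
\end{abstract}

\noindent\textbf{MSC 2020:} 35J60; 35B33; 35B44; 34B15

\smallskip
\noindent\textbf{Keywords:} Pucci's operators; critical exponents;
concentration; sliding method.

\section{Introduction}

Positive solutions of a Lane--Emden equation in a ball cease to exist when the
exponent reaches a critical value, and just below that value they concentrate
at the center. For Pucci's extremal operators this was established by
Birindelli, Galise, Leoni and Pacella \cite{BGLP}. The purpose of this note is
to derive their result from a single monotonicity property.

Let $B$ be the unit ball of $\RN$, $N\geq3$, and let $p>1$. The problem is
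\begin{equation}\label{P}
\left\{
\begin{array}{cl}
-F(D^2u)=u^p,\quad u>0 & \text{in } B,\\
u=0 & \text{on }\partial B,
\end{array}\right.
\end{equation}
where $F$ is $\Mp$ or $\Mm$ and $0<\lambda\leq\Lambda$. To treat the two
operators together, put $(a,b)=(\Lambda,\lambda)$ for $\Mp$ and
$(a,b)=(\lambda,\Lambda)$ for $\Mm$. In terms of the eigenvalues $\mu_i$ of
$D^2u$,
\[
F(D^2u)=\sum_{i=1}^N\phi(\mu_i),\qquad
\phi(t)=\begin{cases}at&\text{if }t\geq0,\\ bt&\text{if }t\leq0.\end{cases}
\]
As in \cite{BGLP}, the standing assumption is
\[
\tN:=\frac ba\,(N-1)+1>2 .
\]

The critical exponent is due to Felmer and Quaas \cite{FQ}; see \cite{MNP} for
another approach, the case $\lambda=\Lambda$ being classical. They found a
number
\begin{equation}\label{serrin}
\ps>\frac{\tN}{\tN-2}
\end{equation}
such that \eqref{P} has a radial solution in $C^2(\overline B)$ exactly when
$1<p<\ps$, while at $p=\ps$ there is a positive radial function
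$U\in C^2(\RN)$, called the \emph{fast decaying solution}, with
\begin{equation}\label{U}
-F(D^2U)=U^{\ps}\ \text{ in }\RN,\qquad U(0)=1,\qquad
\lim_{r\to+\infty}r^{\tN-2}U(r)=c_1\in(0,+\infty).
\end{equation}
Here and below $r=|x|$. The function $U$ is unique, so for each of the two
operators $c_1$ depends only on $N,\lambda,\Lambda$. The solution of \eqref{P}
is unique as well, by radial symmetry \cite{DLS} and scaling. These facts define
the objects under study, and we use no other result on Pucci's operators.

For small $\e>0$ let $\ue$ be the solution of \eqref{P} with $p=\pe:=\ps-\e$,
and set
\[
M_\e=\ue(0)=\|\ue\|_\infty,\qquad \re=M_\e^{\frac{\pe-1}{2}},\qquad
\tue(x)=\frac1{M_\e}\,\ue\Big(\frac{x}{\re}\Big)\quad\text{for }|x|\leq\re .
\]
The following is the main theorem of \cite{BGLP}.

\begin{theorem}\label{main}
Let $F=\Mp$ or $F=\Mm$. As $\e\to0$,
\begin{itemize}
\item[i)] $M_\e\to+\infty$;
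\item[ii)] $\ue\to0$ in $C^2_{\rm loc}(\overline B\setminus\{0\})$;
\item[iii)] $\tue\to U$ in $C^2_{\rm loc}(\RN)$;
\item[iv)] $M_\e^{\frac{\pe(\tN-2)-\tN}{2}}\,\ue\to c_1\big(r^{2-\tN}-1\big)$ in
$C^2_{\rm loc}(\overline B\setminus\{0\})$, with $c_1$ as in \eqref{U}.
\end{itemize}
\end{theorem}

Statements i) and iii) only express continuous dependence on $p$. The difficulty
lies in ii) and iv), which require control of $\tue$ up to the boundary of the
expanding ball $B_{\re}$. For the Laplacian this control comes from Pohozaev
identities and energy bounds \cite{AP,H}. A Pohozaev functional still works for
$\Mm$ (see \cite{BGLP} and \cite[Section 2]{GILP}), but for $\Mp$ its
derivative has the opposite sign. The proof in \cite[Proposition 3.5]{BGLP}
therefore passes to Emden--Fowler variables. A phase plane argument shows that
$r^{2/(\pe-1)}\tue$ has a single critical point. The resulting bound is improved
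by variation of constants, Gronwall's lemma and a bootstrap, and the limit is
identified by comparing representation formulas for $\tue$ and $U$. Later,
Pacella and Stolnicki \cite{PS} obtained i)--iii) for $\Mm$ in the plane, and
observed that the quadratic dynamical system of \cite{MNP} gives an easier route
to ii).

Our proof uses none of these tools. It rests on the fact that, for a solution
$u$ of \eqref{P}, the local decay exponent
\[
X_u(r)=-\frac{r\,u'(r)}{u(r)}
\]
is increasing. Fix $k$ with $\tN/\ps<k<\tN-2$. Since $X_U\to\tN-2$ at infinity,
local convergence gives $X_{\tue}>k$ at one fixed large radius, and monotonicity
extends this inequality up to the boundary. Hence $\tue\leq Cr^{-k}$, which is
enough to pass to the limit in the equation after one integration.

The function $X_u$ is classical. Its monotonicity is a familiar device in
uniqueness proofs for semilinear equations, see Kwong \cite{K}, and it is one of
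the two phase variables in \cite{BG,MNP}. We prove the monotonicity by the
sliding method of Berestycki and Nirenberg \cite{BN}, applied with dilations to
$X_u$ instead of $u$. The integration just mentioned appears in
\cite[Proposition 3.8]{BGLP}, where it yields the asymptotics of $\ue'(1)$ once
the sharp decay of $\tue$ is known.

The same bound gives the second result of \cite{BGLP}. Let $v$ be one of $\ue$,
$\tue$, $U$, and let $p$ be the exponent in its equation. Then $v''$ vanishes at
a single radius $r_0(v)$ (see Proposition \ref{inflection}), and the weighted
energy of \cite{BGLP} is
\[
E(v)=\int v^{p+1}\max\{|x|,r_0(v)\}^{\gamma(p)}\,dx,\qquad
\gamma(p)=2\,\frac{p+1}{p-1}-N,
\]
the integral being taken over the domain of $v$.

\begin{theorem}\label{energy}
For both operators, $E(\ue)\to E(U)<+\infty$ as $\e\to0$.
\end{theorem}

Section \ref{Sec2} contains the monotonicity of $X_u$. Theorem \ref{main} is
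proved in Section \ref{Sec3} and Theorem \ref{energy} in Section \ref{Sec4}.

\section{The radial equation in the ball}\label{Sec2}

Let $u$ be a positive radial solution of $-F(D^2u)=u^p$ in a ball or in $\RN$.
The eigenvalues of $D^2u$ are $u''$ and, $N-1$ times, $u'/r$; at the origin they
all equal $u''(0)$. The equation thus forces $u''<0$ wherever $u'=0$, the origin
included. Hence $u'<0$ for $r>0$, and
\begin{equation}\label{ode}
\phi(u'')=-b(N-1)\frac{u'}{r}-u^p .
\end{equation}
On an interval where $u''\geq0$ this becomes
\begin{equation}\label{flux}
\big(r^{\tN-1}u'\big)'=-\frac1a\,r^{\tN-1}u^p .
\end{equation}
Since $\phi^{-1}$ is Lipschitz, the Cauchy problem for \eqref{ode} at a positive
radius, with $u^p$ read as $|u|^p$, has a unique solution, which depends
continuously on the data and on $p$. In particular $u'(1)<0$ if $u$ solves
\eqref{P}.

\begin{proposition}\label{mono}
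If $u$ is a radial solution of \eqref{P}, then $X_u$ is strictly increasing in
$(0,1)$.
\end{proposition}

\begin{proof}
The function $h(r)=-u'(r)/r$, with $h(0)=-u''(0)$, is continuous and positive on
$[0,1]$. Therefore
\[
Q(\theta,r):=\frac{X_u(\theta r)}{X_u(r)}
=\theta^2\,\frac{h(\theta r)}{h(r)}\,\frac{u(r)}{u(\theta r)}
\]
extends continuously to $[0,1)\times[0,1]$, with $Q(0,r)=0$,
$Q(\theta,0)=\theta^2$ and $Q(\theta,1)=0$. We have to show that $Q<1$. If this
fails, then by continuity $\max_rQ(\theta,r)=1$ for some $\theta\in(0,1)$, and
the maximum is attained at an interior point $s\in(0,1)$.

Let $w(r)=\kappa\,u(\theta r)$, with $\kappa>0$ chosen so that $w(s)=u(s)$. The
function
\[
\Big(\log\frac wu\Big)'(r)=\frac{X_u(r)-X_u(\theta r)}{r}
\]
is nonnegative in $(0,1)$ and vanishes at $s$, so its derivative vanishes at $s$
too. Thus $w$ and $u$ agree at $s$ together with their first and second
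derivatives. By homogeneity,
\[
-F(D^2w)=\theta^2\kappa^{1-p}\,w^p,
\]
and comparison with the equation for $u$ at $r=s$ gives $\theta^2\kappa^{1-p}=1$.
So $w$ and $u$ solve \eqref{ode} with the same Cauchy data at $s$, and they
coincide on $[s,1]$. This is impossible, because $w(1)>0=u(1)$.
\end{proof}

\begin{remark}
The phase plane argument of \cite{BGLP}, which also relies on uniqueness for the
Cauchy problem, says in our notation that $X_u$ crosses the level $2/(p-1)$ only
once. Decay at that rate is too slow to make the right-hand side of \eqref{flux}
integrable at infinity when $p>\tN/(\tN-2)$, and this is why a bootstrap is
needed there. Proposition \ref{mono} covers all levels at once.
\end{remark}

\section{Asymptotic behavior near the critical exponent}\label{Sec3}

The function $\tue$ solves $-F(D^2\tue)=\tue^{\pe}$ in $B_{\re}$, with
$\tue(0)=1$ and $\tue(\re)=0$. We begin with the local statements.

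\begin{proposition}\label{local}
As $\e\to0$, $\re\to+\infty$ and $\tue\to U$ in $C^2_{\rm loc}(\RN)$.
\end{proposition}

\begin{proof}
This is continuous dependence on $p$, and only the origin needs a comment. Let
$V_p$ be the radial solution of the classical problem $-b\Delta V=V^p$,
$V(0)=1$, that is, of
\[
V(r)=1-\frac1b\int_0^r s\int_0^1t^{N-1}V(ts)^p\,dt\,ds .
\]
By the contraction principle, for small $\delta>0$ and $p$ near $\ps$ the
function $V_p$ is uniquely defined and positive in $\overline B_\delta$, and it
depends continuously on $p$ in $C^2(\overline B_\delta)$. As
$D^2V_p(0)=-\frac{1}{bN}I$, we may assume that $D^2V_p<0$ in
$\overline B_\delta$, so that $V_p$ solves \eqref{ode} in $(0,\delta]$. Near the
origin $D^2\tue<0$ as well. Hence $\tue=V_{\pe}$ near the origin, and then on
all of $[0,\delta]$ by uniqueness for \eqref{ode}. In the same way $U=V_{\ps}$
on $[0,\delta]$, and so $\tue\to U$ in $C^2(\overline B_\delta)$.

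On any interval $[\delta,L]$ equation \eqref{ode} is regular and $U$ is
positive. By continuous dependence, $\re>L$ for small $\e$ and $\tue\to U$ in
$C^2([\delta,L])$.
\end{proof}

By \eqref{serrin} we can fix $k>0$ and $q<\ps$ such that
\begin{equation}\label{k}
k+2<\tN<kq .
\end{equation}
From now on $\e$ is so small that $\pe\geq q$. Note that $k(p-1)>2$ for every
$p\geq q$.

The functions $X_{\tue}(r)=X_{\ue}(r/\re)$ are increasing by Proposition
\ref{mono}, so their pointwise limit $X_U$ is nondecreasing. It therefore has a
limit at infinity, which by l'H\^opital's rule and \eqref{U} equals
$\lim(-\log U)/\log r=\tN-2$. Thus
\begin{equation}\label{Uprime}
X_U(r)\to\tN-2,\qquad r^{\tN-1}U'(r)\to-(\tN-2)\,c_1\qquad
\text{as }r\to+\infty .
\end{equation}

\begin{proposition}\label{decay}
There is $R>0$ such that, for all small $\e$,
\[
\tue(r)\leq\Big(\frac Rr\Big)^k\quad\text{and}\quad\tue''(r)>0
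\qquad\text{for }R\leq r<\re .
\]
\end{proposition}

\begin{proof}
By \eqref{serrin} and \eqref{U}, $r^2U^{\ps-1}\to0$ at infinity. In view of
\eqref{Uprime} we can fix $R$ so that
\[
X_v(R)>k\qquad\text{and}\qquad R^2v(R)^{p-1}<b(N-1)k
\]
for $(v,p)=(U,\ps)$. By Proposition \ref{local} both inequalities hold for
$(v,p)=(\tue,\pe)$ when $\e$ is small. For this pair, monotonicity gives $X_v>k$
in $[R,\re)$. This means that $r^kv$ is decreasing there, and the first claim
follows since $v(R)\leq1$. As $k(p-1)>2$, the function $r^2v^{p-1}$ is
decreasing there too. Hence, by \eqref{ode},
\[
\frac{r^2}{v}\,\phi(v'')=b(N-1)X_v-r^2v^{p-1}>0\qquad\text{in }[R,\re).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{local} gives i) and iii).

By Proposition \ref{decay}, both $\tue$ and its limit $U$ satisfy \eqref{flux}
for $r\geq R$, each with its own exponent. Extend $\tue$ by zero for $r>\re$.
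Integrating the two equations from $R$ and subtracting, we get
\begin{equation}\label{key}
\sup_{R\leq r\leq\re}r^{\tN-1}|\tue'-U'|
\leq R^{\tN-1}|\tue'(R)-U'(R)|
+\frac1a\int_R^{+\infty}r^{\tN-1}\big|\tue^{\pe}-U^{\ps}\big|\,dr
\longrightarrow0 .
\end{equation}
Indeed, the integrand tends to zero pointwise and is dominated by
$r^{\tN-1}(R/r)^{kq}$, which is integrable by \eqref{k}.

Let $\beta_\e=\frac12\big(\pe(\tN-2)-\tN\big)$ and
\[
G_\e(r)=M_\e^{\beta_\e}\ue(r)=\re^{\tN-2}\,\tue(\re r),\qquad
G(r)=c_1\big(r^{2-\tN}-1\big).
\]
Fix $\eta\in(0,1)$. By \eqref{key} and \eqref{Uprime}, uniformly for
$r\in[\eta,1]$,
\[
r^{\tN-1}G_\e'(r)=(\re r)^{\tN-1}\,\tue'(\re r)\longrightarrow
-(\tN-2)\,c_1=r^{\tN-1}G'(r).
\]
Since $G_\e(1)=G(1)=0$, it follows that $G_\e\to G$ in $C^1([\eta,1])$. By
\eqref{serrin} the exponent $\beta_\e$ has a positive limit, so
$M_\e^{-\beta_\e}\to0$ and $\ue\to0$ uniformly in $[\eta,1]$. Equation
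\eqref{flux} for $\ue$ now gives
\[
G_\e''=-\frac{\tN-1}{r}\,G_\e'-\frac1a\,\ue^{\pe-1}G_\e
\longrightarrow-\frac{\tN-1}{r}\,G'=G''
\]
uniformly in $[\eta,1]$. This proves iv), and ii) follows on multiplying by
$M_\e^{-\beta_\e}$.
\end{proof}

\begin{remark}
The sharp decay of $\tue$ was not needed, but it is a consequence. The function
$|U'|/r$ is bounded away from zero in $(0,R]$, and so is $r^{\tN-1}|U'|$ in
$[R,+\infty)$. Hence Proposition \ref{local} and \eqref{key} show that
$\tue'/U'\to1$ uniformly in $(0,\re]$. Integrating from $\re$ we obtain
\[
\tue(r)=\big(1+o(1)\big)\big(U(r)-U(\re)\big)\qquad
\text{uniformly for }0\leq r\leq\re .
\]
These two relations contain all the conclusions of
\cite[Proposition 3.5]{BGLP}.
\end{remark}

\section{Convergence of the energy}\label{Sec4}

The definition of $E$ requires that the solutions change convexity only once.
This is known \cite{FQ,MNP}. We include a proof because it also follows quickly
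from the monotonicity of $X_v$.

\begin{proposition}\label{inflection}
Let $v=U$, or $v=\tue$ with $\e$ small. There is $r_0(v)\in(0,R]$ such that
$v''<0$ for $r<r_0(v)$ and $v''>0$ for $r>r_0(v)$. Moreover
$r_0(\tue)\to r_0(U)$ as $\e\to0$.
\end{proposition}

\begin{proof}
By \eqref{ode} the function $\psi=\phi(v'')$ is $C^1$ for $r>0$. Multiplying
\eqref{ode} by $r$ and differentiating, we find
\[
r\psi'+n(r)\,\psi=(pX_v-1)\,v^p,
\]
where $n(r)=N$ if $\psi(r)\leq0$ and $n(r)=\tN$ if $\psi(r)>0$. So the
derivative of the locally Lipschitz function
$\Psi(r)=\psi(r)\exp\int_R^r\frac{n(s)}{s}\,ds$ has almost everywhere the sign
of $pX_v-1$. Since $X_v$ is nondecreasing, $\Psi$ is first nonincreasing and
then strictly increasing. It is negative near $0$ and, by the choice of $R$,
positive at $R$. Hence it has exactly one zero, at which it changes sign.

For any fixed $\eta\in(0,r_0(U))$ and small $\e$, Proposition \ref{local} gives
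$\tue''(r_0(U)-\eta)<0<\tue''(r_0(U)+\eta)$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{energy}]
We have $r_0(\ue)=r_0(\tue)/\re$ and $\re^{\gamma(\pe)+N}=M_\e^{\pe+1}$, so a
change of variables gives $E(\ue)=E(\tue)$. By Propositions \ref{local} and
\ref{inflection}, the integrand of $E(\tue)$, extended by zero, converges
locally uniformly in $\RN$ to that of $E(U)$. For $|x|\geq R$, Proposition
\ref{decay} bounds it by
\[
R^{\gamma(\pe)}\Big(\frac{R}{|x|}\Big)^{N+\sigma_\e},\qquad
\sigma_\e=(\pe+1)\Big(k-\frac{2}{\pe-1}\Big)
\geq(q+1)\Big(k-\frac2{q-1}\Big)>0 .
\]
By dominated convergence, $E(U)$ is finite and $E(\tue)\to E(U)$.
\end{proof}

\end{document}
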